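\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\title{Smoothed error bounds and the polynomial complexity\\ of first-order methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Error bounds yield complexity estimates for first-order methods, but their constants are seldom known, and for nonpolyhedral problems a quadratic bound may not exist. We show that a small random perturbation of the data removes both obstacles. For \emph{any} lower-semicontinuous function and any compact set $K$, a Gaussian linear term of standard deviation $\sigma$ produces, with probability $1-\delta$, quadratic growth on all of $K$ with modulus $\sigma\delta/(2w(K))$. Here $w(K)$ is the Gaussian width of $K$. Neither the function nor the dimension appears in this modulus, and its order is optimal for every convex $K$. We then prove a bound of the same order for \emph{any} maximal monotone operator.

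It follows that the usual descent and splitting methods converge linearly, with polynomial smoothed complexity. This covers the primal-dual hybrid gradient method and ADMM for every conic program, semidefinite programs included, when only the cost and the right-hand side are perturbed. It also covers ISTA and its analogues for arbitrary norm regularizers, when only the design matrix is perturbed. No Hoffman constant, strict complementarity or restricted isometry condition is involved.
\end{abstract}

\section{Overview and main results}

\paragraph{The missing constants in the theory of error bounds.} Bolte, Nguyen, Peypouquet and Suter \cite{BNPS} showed how an error bound for a convex function is converted, through the Kurdyka-\L ojasiewicz (KL) inequality, into a complexity estimate for a whole class of descent methods. The central case is quadratic growth,
\begin{equation}\label{qg}
f(x)-f(x^*)\ge \frac\mu2\,\|x-x^*\|^2,
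\end{equation}
under which the forward-backward method needs $O\big(\frac L\mu\log\frac1\e\big)$ iterations. Much is now known about how to exploit such inequalities, see for instance \cite{DL18}. There are even optimal methods that need not know the constants \cite{JTZ}.

This theory takes the error bound as an input, and the input is the hard part. For least squares with $\ell^1$ regularization, the modulus obtained in \cite{BNPS} involves the Hoffman constant of a system with $2^n+1$ inequalities, and the search for a reasonable estimate is left open there. Outside the polyhedral setting, \eqref{qg} may fail even with the distance to the solution set on the right. This happens for nuclear norm regularization \cite{ZhouSo}. Semidefinite systems may have exponentially small H\"older exponents \cite{Sturm}, and a smooth convex function on $\R^2$ need not satisfy any KL inequality \cite{BDLM}. So the theory by itself does not say whether first-order methods reach high accuracy in reasonable time on a typical problem.

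\paragraph{One error bound for all problems.} We answer this question in the smoothed model of Spielman and Teng \cite{ST}. An adversary chooses the instance, a little noise is added, and the noisy instance must be solved to arbitrary accuracy. Let $v=\bar v+\sigma\xi$, where $\bar v$ is arbitrary and $\xi$ is a standard Gaussian vector. Let $K$ be compact and put $w(K)=\E\max_{x\in K}\ip{\xi}{x}$. Each of the following holds with probability at least $1-\delta$.
\begin{itemize}
\item For a lower-semicontinuous $f$, the function $f-\ip v\cdot$ satisfies \eqref{qg} on all of $K$, with $\mu=\sigma\delta/(2w(K))$ (Theorem~\ref{T:fun}).
\item For a maximal monotone $T$ with domain in $K$, the inclusion $v\in T(x)$ has a unique solution $x^*$, and
$$\|x-x^*\|\le \frac{C\,w(K)}{\sigma\delta}\,\dist(v,T(x))\quad\text{for all }x,$$
where $C$ is a universal constant (Theorem~\ref{T:op}).
\end{itemize}
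Both inequalities are global, so there is no unknown waiting time before the linear rate sets in. Both have the optimal order for every convex $K$ (Proposition~\ref{P:sharp}).

\paragraph{Complexity in practice: applications.} Projected and proximal gradient methods on a domain $K$ need $O\big(\frac{L\,w(K)}{\sigma\delta}\log\frac1\e\big)$ iterations. On the simplex, the dimension enters only through $\sqrt{\log n}$. For a conic program with $n$ variables, $m$ constraints, an \emph{arbitrary} matrix $A$ and a primal-dual solution of norm at most $R$, the restarted primal-dual hybrid gradient method (PDHG) needs
$$O\Big(\frac{\|A\|R\sqrt{n+m}}{\sigma\delta}\,\log\frac1\e\Big)$$
iterations. For ISTA, the Hoffman constant of \cite{BNPS} is replaced by an explicit polynomial in the data, and the same estimate holds for other norm regularizers (Corollary~\ref{C:ista}).

\paragraph{Earlier work and origin of the methods.} It is known that almost every linear perturbation is well behaved. This follows from the theorems of Alexandrov and Mignot \cite{Mignot}, and it is developed in \cite{BDL,DL11,DIL}. These results do not estimate the constants. Combining the bounded variation of monotone maps \cite{AA} with the usual covering arguments gives a tail estimate, but with constants exponential in the dimension.

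The polynomial probabilistic bounds closest to ours concern polyhedral problems with a random matrix: the perceptron \cite{BD}, condition numbers of linear programs \cite{DST}, matrix games \cite{AS}, and PDHG on random linear programs \cite{Xiong}. For semidefinite programs, \cite{KJY} proves local linear convergence of ADMM under strict complementarity. For regularized regression, \cite{ANW} proves fast convergence up to statistical precision under restricted strong convexity. To our knowledge, no polynomial smoothed error bound was available for general convex functions, for monotone operators, or for semidefinite programs.

Our proof for functions is a Gaussian version of the sliding paraboloid argument of elliptic theory, see Jensen's lemma in \cite{CIL}. Its discrete counterparts are the isolation lemmas of combinatorial optimization \cite{BV,TaShma}. Operators have no value function to touch with a paraboloid, and a different proof is needed. We borrow the change of variables $I+S$ from \cite{AA}, and the use of the Ornstein--Uhlenbeck maximal function from \cite{ABT}. The new points are a variation bound in terms of the Gaussian width and a dimension-free pointwise estimate that comes from monotonicity.

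\paragraph{Organization of the paper.} Section~\ref{s:pre} collects notation and classical tools. Sections~\ref{s:fun} and~\ref{s:op} prove the error bounds for functions and for operators. Section~\ref{s:comp} derives complexity estimates, and Section~\ref{s:app} applies them. Section~\ref{s:sharp} discusses optimality and limitations.

\section{Preliminaries}\label{s:pre}

Throughout, $\sigma>0$, $\delta\in(0,\frac12]$ and $\e\in(0,1)$. Vectors carry the Euclidean norm. Matrices carry the operator norm $\|\cdot\|$, or the Frobenius norm $\|\cdot\|_F$ when indicated. The standard Gaussian measure is $\gamma$, and $\xi$ has law $\gamma$.

\subsection{Monotone operators}

Let $T:\R^n\rightrightarrows\R^n$ be maximal monotone. We use the following facts from \cite[Chapter 12]{RW}. The graph of $T$ is closed and the sets $T^{-1}(u)$ are convex. If $\dom T$ is bounded, then $T^{-1}(u)$ is nonempty for every $u$ and is a singleton for almost every $u$. If $K$ is closed and convex and its interior meets $\dom T$, then $T+N_K$ is maximal monotone, where $N_K$ is the normal cone.

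\subsection{Gaussian width}

For a nonempty compact set $K$, put $h_K(u)=\max_{x\in K}\ip ux$ and $w(K)=\E\, h_K(\xi)$. The width does not change when $K$ is translated, reflected, or replaced by its convex hull. Comparing $K$ with two of its points gives
\begin{equation}\label{diam}
\diam K\le\sqrt{2\pi}\,w(K).
\end{equation}
We disregard the trivial case of a single point, so $w(K)>0$. The unit balls of the Euclidean norm, of the $\ell^1$ norm and of the nuclear norm on $\R^{p\times q}$ have widths at most $\sqrt n$, $\sqrt{2\log 2n}$ and $\sqrt p+\sqrt q$, respectively \cite{Ver}.

\subsection{Three classical tools}

\paragraph{Alexandrov's theorem \cite[Theorem 13.51]{RW}.} Suppose that $V:\R^N\to\R$ is the sum of a concave function and a quadratic. At almost every $\theta$, the function $V$ has a second-order expansion with a symmetric Hessian $H$. Moreover, $\nabla V(\theta+u)=\nabla V(\theta)+Hu+o(\|u\|)$ along the points where the gradient exists.

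\paragraph{The area formula \cite{EG}.} If $\Gamma\subset\R^N$ is closed, $\Psi:\Gamma\to\R^N$ is Lipschitz and $\phi\ge0$ is Borel, then
$$\int_\Gamma\phi\,|\det D\Psi|=\int_{\R^N}\sum_{\theta\in\Psi^{-1}(y)}\phi(\theta)\,dy.$$

\paragraph{The maximal ergodic inequality.} For $\psi\ge0$ bounded and continuous, set
$$P_t\psi(v)=\E\,\psi\big(e^{-t}v+\sqrt{1-e^{-2t}}\,\xi\big),\qquad \psi^*(v)=\sup_{t>0}\frac1t\int_0^tP_s\psi(v)\,ds.$$
Then
\begin{equation}\label{hopf}
\gamma\{\psi^*>\ell\}\le \frac1\ell\int\psi\,d\gamma\qquad\text{for all }\ell>0.
\end{equation}
This is Hopf's inequality \cite{Krengel} for the $\gamma$-preserving Markov operators $P_{1/j}$, followed by passage to the limit in Riemann sums.

\section{Random linear terms produce quadratic growth}\label{s:fun}

We argue on the optimal value as a function of the data. The following lemma also allows data that enter nonlinearly, which will be needed for least squares.

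\begin{lemma}[Contact with a paraboloid]\label{L:contact}
Let $V:\R^N\to\R$, let $K\subset\R^N$ be compact, and let $\tau\ge0$. Assume that for each $\theta$ there are $p\in K$ and a matrix $Q\succeq0$ with $\tr Q\le\tau$ such that
\begin{equation}\label{upper}
V(\theta+u)\le V(\theta)+\ip pu+\tfrac12\ip{Qu}u\quad\text{for all }u.
\end{equation}
Given $\Lambda>0$, let $\Gamma$ be the set of $\theta$ for which some $q$ satisfies
\begin{equation}\label{lower}
V(\theta+u)\ge V(\theta)+\ip qu-\tfrac\Lambda2\|u\|^2\quad\text{for all }u.
\end{equation}
On $\Gamma$ one has $q=p=\nabla V(\theta)$. Moreover, for every $\bar\theta$,
$$\PP(\bar\theta+\sigma\xi\in\Gamma)\ge e^{-t-\pi t^2},\qquad\text{where } t=\frac1\Lambda\Big(\tau+\frac{w(K)}\sigma\Big).$$
\end{lemma}

\begin{proof}
Subtracting a linear function from $V$, we may assume that $0\in K$. By \eqref{upper}, $V-\frac\tau2\|\cdot\|^2$ is concave, and $\nabla V\in K$ wherever the gradient exists. Hence $V$ is Lipschitz. Comparing \eqref{upper} with \eqref{lower} gives $q=p=\nabla V(\theta)$ on $\Gamma$. Since $K$ is compact, $\Gamma$ is closed. Define
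$$\Psi(\theta)=\theta+\Lambda^{-1}\nabla V(\theta),\qquad\theta\in\Gamma.$$

\emph{The map $\Psi$ is onto $\R^N$.} Given $y$, let $\theta$ minimize $V+\frac\Lambda2\|\cdot-y\|^2$. Then \eqref{lower} holds with $q=\Lambda(y-\theta)$, so $\Psi(\theta)=y$.

\emph{The map $\Psi$ is Lipschitz.} Let $\theta,\theta'\in\Gamma$, with gradients $p,p'$. Bound $V(\theta+u)$ from below by \eqref{lower} at $\theta'$, and from above by \eqref{upper} at $\theta$. Then bound $V(\theta)$ from above by \eqref{upper} at $\theta'$. This gives
$$\ip{p'-p}u\le\tfrac\Lambda2\|\theta-\theta'+u\|^2+\tfrac\tau2\big(\|u\|^2+\|\theta-\theta'\|^2\big).$$
Maximizing over $\|u\|=\|\theta-\theta'\|$ yields $\|p-p'\|\le(2\Lambda+\tau)\|\theta-\theta'\|$.

\emph{Its Jacobian is small.} At almost every point of $\Gamma$, Alexandrov's theorem gives $D\Psi=I+H/\Lambda$, and $-\Lambda I\preceq H\preceq Q$ by \eqref{upper} and \eqref{lower}. Hence $0\le\det D\Psi\le e^{\tr H/\Lambda}\le e^{\tau/\Lambda}$.

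Let $\phi$ be the density of $\bar\theta+\sigma\xi$. Each $y$ has a preimage of the form $y-p/\Lambda$ with $p\in K$. The area formula therefore gives
$$e^{\tau/\Lambda}\int_\Gamma\phi\ \ge\ \int\min_{p\in K}\phi\Big(y-\frac p\Lambda\Big)\,dy\ =\ \E\min_{p\in K}\exp\Big(\frac{\ip\xi p}{\sigma\Lambda}-\frac{\|p\|^2}{2\sigma^2\Lambda^2}\Big).$$
By \eqref{diam} and Jensen's inequality, the last term is at least $\exp\big(-\frac{w(K)}{\sigma\Lambda}-\frac{\pi w(K)^2}{\sigma^2\Lambda^2}\big)$. The result follows.
\end{proof}

\begin{theorem}[Smoothed error bound for functions]\label{T:fun}
Let $f:\R^n\to(-\infty,+\infty]$ be lower-semicontinuous and let $K$ be a compact set meeting $\dom f$. Put $v=\bar v+\sigma\xi$ and $f_v=f-\ip v\cdot$. Let $\mu>0$ and $t=\mu w(K)/\sigma$. With probability at least $1-t-\pi t^2$, the function $f_v$ has a unique minimizer $x^*$ on $K$, and
\begin{equation}\label{growth}
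f_v(x)-f_v(x^*)\ge\frac\mu2\|x-x^*\|^2\quad\text{for all }x\in K.
\end{equation}
In particular, this holds with probability at least $1-\delta$ for $\mu=\sigma\delta/(2w(K))$.
\end{theorem}

\begin{proof}
Let $V(v)=\min_Kf_v$. If $x^*$ attains this minimum, then \eqref{upper} holds with $p=-x^*$ and $Q=0$. Apply Lemma~\ref{L:contact} to the set $-K$, with $\tau=0$ and $\Lambda=1/\mu$. If $v\in\Gamma$, then for $x\in K$ and all $u$,
$$f_v(x)-\ip ux\ \ge\ V(v+u)\ \ge\ f_v(x^*)-\ip u{x^*}-\frac{\|u\|^2}{2\mu}.$$
The choice $u=\mu(x-x^*)$ gives \eqref{growth}, and hence uniqueness. Finally, $t+\pi t^2\le\delta$ when $t=\delta/2$.
\end{proof}

\section{Error bounds for monotone operators}\label{s:op}

Primal-dual methods do not decrease an objective. Their analysis requires an error bound for the operator that expresses the optimality conditions. From now on $C=2\cdot10^4$; this value has not been optimized.

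\begin{theorem}[Smoothed error bound for operators]\label{T:op}
Let $T:\R^n\rightrightarrows\R^n$ be maximal monotone, with domain in a compact set $K$, and put $v=\bar v+\sigma\xi$. With probability at least $1-\delta$, the set $T^{-1}(v)$ is a single point $x^*$, and
\begin{equation}\label{calm}
\|x-x^*\|\le\frac{C\,w(K)}{\sigma\delta}\,\|u-v\|\quad\text{whenever }u\in T(x).
\end{equation}
\end{theorem}

After translating, rescaling and taking a convex hull, we may assume that $\bar v=0$, $\sigma=1$, and $K$ is convex with $0\in K$. Write $w=w(K)$, $h=h_K\ge0$ and $D=\diam K$, so that $D\le3w$ by \eqref{diam}.

In the next two lemmas, $S:\R^n\to K$ is a $C^1$ monotone map with bounded Jacobian $J$. It stands for a regularization of $T^{-1}$. Monotonicity means that $J+J^T\succeq0$, so the function
$$\psi=\tr J+\|J\|$$
is a sum of two nonnegative terms.

\subsection{The variation of a monotone map}

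For a gradient map, $\|J\|\le\tr J$. In general the trace ignores the skew-symmetric part of $J$, and we detect that part through its effect on volumes.

\begin{lemma}\label{L:bv}
One has $\int\psi\,d\gamma\le57w$.
\end{lemma}

\begin{proof}
Gaussian integration by parts gives $\E\tr J(\xi)=\E\ip\xi{S(\xi)}\le w$. It remains to prove that $\int\|J\|\,d\gamma\le56w$.

Let $\ell\ge2D$. The map $\Phi=I+S/\ell$ is injective, and
$$\|(I+J/\ell)u\|^2\ge\|u\|^2+\|Ju\|^2/\ell^2 .$$
Thus all singular values of $D\Phi$ are at least $1$, and the largest is at least $\|J\|/\ell$. Consequently $|\det D\Phi|\ge\|J\|/\ell$.

Let $\phi$ be the density of $\gamma$. If $h(v)\le\ell$, then
$$\frac{\phi(\Phi(v))}{\phi(v)}=\exp\Big(-\frac{\ip v{S(v)}}\ell-\frac{\|S(v)\|^2}{2\ell^2}\Big)\ge e^{-9/8}\ge\frac14 .$$
A change of variables now shows that, for every Borel set $E\subset[h\le\ell]$,
\begin{equation}\label{shell}
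\int_E\|J\|\,d\gamma\le4\ell\,\gamma(\Phi(E)).
\end{equation}

Put $\ell_j=6w\,2^j$. Apply \eqref{shell} with $\ell=\ell_j$ to the sets $E_0=[h\le\ell_0]$ and $E_j=[\ell_j/2<h\le\ell_j]$, $j\ge1$. The function $h$ is $D$-Lipschitz, and $\|\Phi(v)-v\|\le D/\ell_j$. So for $j\ge1$ and $v\in E_j$,
$$h(\Phi(v))>\ell_j/2-D^2/\ell_j\ge\ell_j/4.$$
Since $\sum_{\{j:\,\ell_j<4h\}}\ell_j\le8h$, summation gives
$$\int\|J\|\,d\gamma\le4\ell_0+4\sum_{j\ge1}\ell_j\,\gamma[4h>\ell_j]\le24w+32w.\qedhere$$
\end{proof}

\subsection{From averages to a pointwise estimate}

Set $W(v)=h(v)+h(-v)$. Then $\ip{x-x'}v\le W(v)$ for $x,x'\in K$, and $\int W\,d\gamma=2w$.

\begin{lemma}\label{L:point}
For all $v$ and all $u$ with $\|u\|\le\frac14$,
$$\|S(v+u)-S(v)\|\le\big(303\,\psi^*(v)+20\,W(v)\big)\,\|u\|.$$
\end{lemma}

\begin{proof}
Fix $v$, a vector $u\neq0$ with $\|u\|\le\frac14$, and a unit vector $\nu$. By the definition of $\psi^*$, there is $t\in[5\|u\|^2,10\|u\|^2]$ with $P_t\psi(v)\le2\psi^*(v)$. Put
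$$s=\sqrt{1-e^{-2t}},\qquad r=1-e^{-t},\qquad c=v-rv .$$
Since $t\le5/8$, we have $t\le s^2\le2t$. Therefore
$$2\|u\|\le s\le5\|u\|,\qquad r\le s^2,\qquad \E\,\psi(c+s\xi)\le2\psi^*(v).$$

We need to move the center of this Gaussian average, but only in two directions. Let $\Pi$ be the orthogonal projector onto $Z=\mathrm{span}\{u,\nu\}$. Let $\zeta$ be a centered Gaussian vector with covariance $\Sigma=s^2(I-\frac12\Pi)$. For $z\in Z$, the ratio of the density of $z+\zeta$ to that of $s\xi$, at a point $y$, equals
$$2^{\frac12\dim Z}\exp\Big(\frac{\|\Pi y\|^2-2\|\Pi y-z\|^2}{2s^2}\Big)\le2\,e^{\|z\|^2/s^2}.$$
With $\beta=11\psi^*(v)$, it follows that
\begin{equation}\label{shift}
\E\,\psi(c+z+\zeta)\le\beta\quad\text{for all }z\in Z\text{ with }\|z\|\le s.
\end{equation}
Define $\bar S(z)=\E\,S(c+z+\zeta)$, which belongs to $K$. By \eqref{shift}, $\bar S$ is $\beta$-Lipschitz on the ball of radius $s$ in $Z$. On the same ball, integration by parts and $J+J^T\succeq0$ give
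\begin{equation}\label{ibp}
\E\ip{S(c+z+\zeta)}\zeta=\E\tr\big(\Sigma J(c+z+\zeta)\big)\le s^2\,\E\tr J(c+z+\zeta)\le s^2\beta.
\end{equation}

Now take $p\in\{0,u\}$ and $z=p\pm\frac s2\nu$, so that $\|z\|\le s$. Write the monotonicity inequality between the points $v+p$ and $c+z+\zeta$, and take expectations:
$$0\le\big\langle S(v+p)-\bar S(z),\,rv\mp\tfrac s2\nu\big\rangle+\E\ip{S(c+z+\zeta)}\zeta .$$
The term containing $rv$ is at most $s^2W(v)$. Together with \eqref{ibp}, this yields
$$\pm\big\langle S(v+p)-\bar S(p\pm\tfrac s2\nu),\,\nu\big\rangle\le2s\,(\beta+W(v)).$$
Use the upper sign with $p=u$, the lower sign with $p=0$, and the bound $\|\bar S(u+\frac s2\nu)-\bar S(-\frac s2\nu)\|\le\frac32s\beta$. Adding these three inequalities, we obtain
$$\ip{S(v+u)-S(v)}\nu\le s\big(\tfrac{11}2\beta+4W(v)\big)\le\big(303\,\psi^*(v)+20\,W(v)\big)\|u\|.$$
The unit vector $\nu$ was arbitrary.
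\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:op}]
Put $\Theta=Cw/\delta$, and first let $S$ be as in the two lemmas. By \eqref{hopf}, Lemma~\ref{L:bv} and Markov's inequality,
$$\gamma[303\psi^*>0.9\,\Theta]+\gamma[20W>0.1\,\Theta]\le(19190+400)\,\frac w\Theta\le\delta.$$
Outside these two sets, Lemma~\ref{L:point} gives
\begin{equation}\label{good}
\|S(v')-S(v)\|\le\Theta\|v'-v\|
\end{equation}
whenever $\|v'-v\|\le\frac14$. For the other $v'$, inequality \eqref{good} holds because $4D\le\Theta$. So the set of $v$ satisfying \eqref{good} for all $v'$ has measure at least $1-\delta$.

Now let $S=T^{-1}$, and let $\Omega$ be the set, of full measure, on which $S$ is single-valued. Let $S_j$ be the convolution of $S$ with a smooth probability density supported in the ball of radius $1/j$. Each $S_j$ is smooth and monotone, takes values in $K$, and has a bounded Jacobian. Since $S$ is bounded and has a closed graph, $S_j\to S$ pointwise on $\Omega$.

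By Fatou's lemma, the set of $v\in\Omega$ for which infinitely many $S_j$ satisfy \eqref{good} for all $v'$ has measure at least $1-\delta$. Fix such a $v$ and write $x^*=S(v)$. In the limit, \eqref{good} holds for $S$ and all $v'\in\Omega$.

Finally, let $u\in T(x)$ and let $\nu$ be a unit vector. Choose $v_j\in\Omega\setminus\{u\}$ with $v_j\to u$ and $(v_j-u)/\|v_j-u\|\to\nu$. Monotonicity gives $\ip{S(v_j)-x}{v_j-u}\ge0$, and therefore
$$\ip{x-x^*}\nu\le\liminf_j\ip{S(v_j)-x^*}\nu\le\Theta\|u-v\|.\qedhere$$
\end{proof}

\subsection{Unbounded domains}

\begin{corollary}\label{C:loc}
Let $T$ be any maximal monotone operator on $\R^n$. Fix $z_0\in\R^n$ and $R>0$, and put
$$v=\bar v+\sigma\xi,\qquad\Theta=\frac{2CR\sqrt n}{\sigma\delta}.$$
With probability at least $1-\delta$, the following holds. If $v\in T(z^*)$ for some $z^*$ with $\|z^*-z_0\|\le R$, then
\begin{equation}\label{loc}
\min\{\|z-z^*\|,R\}\le\Theta\|u-v\|\quad\text{whenever }u\in T(z).
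\end{equation}
\end{corollary}

\begin{proof}
Let $K$ be the closed ball with center $z_0$ and radius $2R$. If its interior misses $\dom T$, there is nothing to prove. Otherwise, apply Theorem~\ref{T:op} to $T'=T+N_K$, noting that $w(K)\le2R\sqrt n$ and $v\in T'(z^*)$. This gives \eqref{loc} for $z\in K$.

Suppose that $z\notin K$, $u\in T(z)$ and $\Theta\|u-v\|<R$. Take $z'$ with $u\in T'(z')$. By \eqref{calm}, $\|z'-z^*\|<R$. So $z'$ is interior to $K$ and $u\in T(z')$. The convex set $T^{-1}(u)$ then contains a boundary point $z''$ of $K$. But \eqref{calm} gives $\|z''-z^*\|<R$, a contradiction.
\end{proof}

\section{Complexity of first-order methods}\label{s:comp}

\subsection{Descent methods}

As in \cite{BNPS}, a \emph{subgradient descent sequence} for a convex function $F$ starts in $\dom F$ and satisfies, for some $a,b>0$ and all $k\ge1$,
$$F(x_k)+a\|x_k-x_{k-1}\|^2\le F(x_{k-1}),\qquad \dist(0,\partial F(x_k))\le b\|x_k-x_{k-1}\|.$$
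Suppose that $F$ is the sum of a closed convex function and a convex function with $L$-Lipschitz gradient. Then the forward-backward method with step $1/L$ generates such a sequence, with $a=L/2$ and $b=2L$ \cite[Section 4.1]{BNPS}.

We recall the argument of \cite{BNPS} in the quadratic case. Assume that $F$ satisfies \eqref{qg} along the sequence, where $x^*$ minimizes $F$, and put $\Delta_k=F(x_k)-\min F$. For $\omega\in\partial F(x_k)$, convexity gives $\Delta_k\le\|\omega\|\,\|x_k-x^*\|\le\|\omega\|\sqrt{2\Delta_k/\mu}$. This is the KL inequality $\|\omega\|^2\ge\mu\Delta_k/2$. Hence $\Delta_{k-1}-\Delta_k\ge\frac{a\mu}{2b^2}\Delta_k$, and
\begin{equation}\label{rate}
\Delta_k\le\Big(1+\frac{a\mu}{2b^2}\Big)^{-k}\Delta_0 .
\end{equation}
Inserting the modulus of Theorem~\ref{T:fun} proves the following.

\begin{theorem}[Smoothed complexity of descent methods]\label{T:desc}
In Theorem~\ref{T:fun}, assume that $f$ is convex. With probability at least $1-\delta$, if $K$ contains a minimizer of $f_v$, then every subgradient descent sequence for $f_v$ that stays in $K$ satisfies
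$$f_v(x_k)-\min f_v\le\Big(1+\frac{a\,\sigma\delta}{4b^2w(K)}\Big)^{-k}\big(f_v(x_0)-\min f_v\big).$$
In particular, the forward-backward method with step $1/L$ reduces the gap by a factor $\e$ as soon as $k\ge\big(1+\frac{32Lw(K)}{\sigma\delta}\big)\log\frac1\e$.
\end{theorem}

\begin{remark}[Choice of $K$]
The two conditions on $K$ are automatic when $\dom f\subset K$. The forward-backward method does not increase the distance to a minimizer. For this method one may therefore take the ball of radius $2R$ about $x_0$, whenever a minimizer lies within distance $R$ of $x_0$.
\end{remark}

\begin{remark}[Expected running time]
Let $\dom f\subset K$, and let $\mu(v)$ be the best modulus in \eqref{growth}. Theorem~\ref{T:fun} gives $\PP(1/\mu(v)>s)\le2w(K)/(\sigma s)$ for $s\ge4w(K)/\sigma$. By integration, $\E\,\mu(v)^{-1/2}\le3\sqrt{w(K)/\sigma}$. Restarted accelerated methods run in time proportional to $\sqrt{L/\mu}\,\log\frac1\e$ without knowing $\mu$ \cite{AKL}. Their smoothed complexity is thus polynomial in expectation as well.
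\end{remark}

\subsection{Splitting methods}

Let $M\succeq0$ be a nonzero symmetric matrix and write $\|z\|_M=\ip{Mz}z^{1/2}$. Many splitting methods for solving $v\in T(z)$ take the form
\begin{equation}\label{ppa}
v+M(z_k-z_{k+1})\in T(z_{k+1}),
\end{equation}
see \cite{HY,BCLN}. When $M\succ0$, this defines a map $z_{k+1}=\mathcal J(z_k)$ that is nonexpansive for $\|\cdot\|_M$. A \emph{Halpern cycle} of length $N$ from $y_0$ computes
$$y_{j+1}=\tfrac1{j+2}\,y_0+\tfrac{j+1}{j+2}\,\mathcal J(y_j),\qquad 0\le j<N,$$
and returns $\mathcal J(y_N)$. Restarting such cycles was proposed for linear programming in \cite{LY}.

\begin{theorem}[Smoothed complexity of splitting methods]\label{T:split}
In the setting of Corollary~\ref{C:loc}, put $\kappa=\Theta\|M\|$. With probability at least $1-\delta$, if there is a solution $z^*$ with $\|z^*-z_0\|\le R$, then:
\begin{itemize}
\item[(i)] Every sequence \eqref{ppa} starting from $z_0$ satisfies $\|z_{k+1}-z^*\|\le\e R$ as soon as $k\ge2(1+\kappa^2)\log(\kappa/\e)$.
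\item[(ii)] If $M\succ0$, each of the successive Halpern cycles of length $\lceil4\kappa\rceil$ starting from $z_0$ divides the distance to $z^*$, in the norm $\|\cdot\|_M$, by at least two.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Put $e_k=\|z_k-z^*\|_M$ and $d_k=\|z_k-z_{k+1}\|_M$. Monotonicity gives $\ip{M(z_k-z_{k+1})}{z_{k+1}-z^*}\ge0$, that is,
$$e_{k+1}^2+d_k^2\le e_k^2.$$
In particular $e_{k+1}\le e_0\le\|M\|^{1/2}R$. By \eqref{loc} and \eqref{ppa},
\begin{equation}\label{step}
\min\{\|z_{k+1}-z^*\|,R\}\le\Theta\|M\|^{1/2}d_k .
\end{equation}
Multiplying by $\|M\|^{1/2}$ gives $e_{k+1}\le\kappa d_k$, and so $e_k\le(1+\kappa^{-2})^{-k/2}e_0$. Since $d_k\le e_k$, the right-hand side of \eqref{step} is at most $\kappa R(1+\kappa^{-2})^{-k/2}$. Conclude with $\log(1+\kappa^{-2})\ge1/(1+\kappa^2)$.

(ii) Suppose that $\|y_0-z^*\|_M\le\|M\|^{1/2}R$, as is the case for the first cycle. By nonexpansiveness, the whole cycle stays in this ball. Lieder's bound for Halpern's iteration \cite{Lieder} states that
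$$\|y_N-\mathcal J(y_N)\|_M\le\frac{2}{N+1}\|y_0-z^*\|_M.$$
As in (i), $\|\mathcal J(y_N)-z^*\|_M\le\kappa\|y_N-\mathcal J(y_N)\|_M$. This is at most $\frac12\|y_0-z^*\|_M$ when $N\ge4\kappa$, and the argument repeats.
\end{proof}

\section{Applications: conic programming and regularized least squares}\label{s:app}

\subsection{Linear, semidefinite and general conic programs}

Let $\mathcal K\subset\R^n$ be any closed convex cone and let $A\in\R^{m\times n}$ be any nonzero matrix. Consider
$$\min\{\ip cx:\ Ax=d,\ x\in\mathcal K\},\qquad (c,d)=(\bar c,\bar d)+\sigma\xi .$$
Its optimality conditions read $(-c,d)\in T(x,y)$, where
$$T(x,y)=\big(N_{\mathcal K}(x)-A^Ty,\ Ax\big)$$
is maximal monotone. Take $\eta>0$ and a positive definite matrix $Q\succeq\eta AA^T$. For $M=\left(\begin{smallmatrix}I/\eta&A^T\\A&Q\end{smallmatrix}\right)\succeq0$, the scheme \eqref{ppa} becomes
$$x_{k+1}=P_{\mathcal K}\big(x_k-\eta(c-A^Ty_k)\big),\qquad y_{k+1}=y_k+Q^{-1}\big(d-A(2x_{k+1}-x_k)\big).$$
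The choice $Q=I/\eta$ is PDHG. When $A$ is onto, the choice $Q=\eta AA^T$ is the Douglas--Rachford method, or equivalently ADMM \cite{CP}. Theorem~\ref{T:split} applies to both. For PDHG with $\eta=1/(2\|A\|)$, the eigenvalues of $M$ lie in $[\|A\|,3\|A\|]$, and we obtain the following.

\begin{corollary}[Smoothed complexity of conic programming]\label{C:conic}
Fix $R>0$ and put
$$\kappa=\frac{6C\,\|A\|R\sqrt{n+m}}{\sigma\delta}.$$
With probability at least $1-\delta$, if the optimality conditions have a solution of norm at most $R$, then this solution is unique, and PDHG started at the origin is within $\e R$ of it after
$$O\big((1+\kappa^2)\log\tfrac{2+\kappa}\e\big)$$
iterations. With Halpern restarts, $O\big((1+\kappa)\log\frac2\e\big)$ iterations suffice.
\end{corollary}

The matrix is not perturbed, so its sparsity and structure are preserved. Even for linear programs, this estimate is free of the Hoffman constants of $A$.

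\subsection{Regularized least squares with a noisy design}

A regression problem has no free linear term, so we perturb its matrix. Let $d\in\R^m\setminus\{0\}$, and let $g$ be a closed convex function with $g\ge0=g(0)$. Consider
$$F_A(x)=\tfrac12\|Ax-d\|^2+g(x),\qquad A=\bar A+\sigma G,$$
where $G\in\R^{m\times n}$ has independent standard Gaussian entries. Assume that $B=[g\le\frac12\|d\|^2]$ is bounded, and put $\rho=\max_{x\in B}\|x\|$. For every $A$, the set $B$ contains $[F_A\le F_A(0)]$.

\begin{theorem}[Smoothed error bound for least squares]\label{T:ls}
Set
$$\Lambda=\frac2\delta\Big(m\rho^2+\frac{\|d\|\,\big(w(B)+\rho\sqrt m\big)}\sigma\Big).$$
With probability at least $1-\delta$, every minimizer $x^*$ of $F_A$ satisfies
$$F_A(x)-\min F_A\ge\frac{\|Ax^*-d\|^2}{6\Lambda}\,\|x-x^*\|^2\quad\text{for all }x\in B.$$
\end{theorem}

\begin{proof}
Let $V(A)=\min F_A$, regarded as a function on $\R^{m\times n}$ with the Frobenius inner product. With $r(x)=Ax-d$,
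\begin{equation}\label{expand}
F_{A+U}(x)=F_A(x)+\ip{r(x)x^T}U+\tfrac12\|Ux\|^2 .
\end{equation}
A minimizer $x^*$ lies in $B$, and $r^*=r(x^*)$ satisfies $\|r^*\|\le\|d\|$. The quadratic form $U\mapsto\|Ux^*\|^2$ has trace $m\|x^*\|^2$. Hence \eqref{upper} holds with
$$p=r^*x^{*T},\qquad \tau=m\rho^2,\qquad K=\{rx^T:\ \|r\|\le\|d\|,\ x\in B\}.$$
For unit vectors $r,r'$ and $x,x'\in B$,
$$\|rx^T-r'x'^T\|_F^2=\|x-x'\|^2+\ip x{x'}\|r-r'\|^2\le\|x-x'\|^2+\rho^2\|r-r'\|^2.$$
The Sudakov--Fernique inequality \cite{Ver} therefore gives $w(K)\le\|d\|(w(B)+\rho\sqrt m)$. So $t\le\delta/2$ in Lemma~\ref{L:contact}, and \eqref{lower} holds at $A$ with probability at least $1-\delta$.

Assume this event. Let $x\in B$ and $\Delta=F_A(x)-V(A)$. Combining $F_{A+U}(x)\ge V(A+U)$ with \eqref{lower} and \eqref{expand} gives
$$\Delta\ge\ip{r^*x^{*T}-r(x)x^T}U-\tfrac12(\Lambda+\rho^2)\|U\|_F^2\quad\text{for all }U.$$
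Maximizing over $U$, we get $\|r(x)x^T-r^*x^{*T}\|_F\le\sqrt{2(\Lambda+\rho^2)\Delta}$. Also, $-A^Tr^*\in\partial g(x^*)$ implies $\Delta\ge\frac12\|r(x)-r^*\|^2$. Since $\rho^2\le\Lambda/4$,
\begin{align*}
\|r^*\|\,\|x-x^*\|&\le\|r(x)x^T-r^*x^{*T}\|_F+\rho\|r(x)-r^*\|\\
&\le\big(\sqrt{\Lambda+\rho^2}+\rho\big)\sqrt{2\Delta}\ \le\ \sqrt{6\Lambda\Delta}.\qedhere
\end{align*}
\end{proof}

For a norm regularizer the residual cannot be small, and the estimate becomes fully explicit.

\begin{corollary}[Smoothed complexity of ISTA and its analogues]\label{C:ista}
Let $g=\lambda\mathcal N$, where $0<\lambda\le1$ and $\mathcal N\ge\|\cdot\|$ is a norm with unit ball $\mathcal B$. Normalize $\|d\|=1$. Put $L=\|A\|^2$ and $\alpha=\max\{1,\max_{x\in\mathcal B}\|Ax\|\}$. With probability at least $1-\delta$, the forward-backward method with step $1/L$ and $x_0=0$ satisfies $F_A(x_k)-\min F_A\le\e$ as soon as
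$$k\ge\Big[1+\frac{24\,L\alpha^2}{\delta\lambda^3}\Big(\frac m\lambda+\frac{2(\sqrt m+w(\mathcal B))}\sigma\Big)\Big]\log\frac1\e .$$
\end{corollary}

\begin{proof}
If $x^*=0$, then $\|r^*\|=1$. Otherwise, optimality along the ray through $x^*$ gives
$$\lambda\mathcal N(x^*)=-\ip{r^*}{Ax^*}\le\alpha\|r^*\|\,\mathcal N(x^*).$$
In both cases $\|r^*\|\ge\lambda/\alpha$. Here $B=\mathcal B/(2\lambda)$ and $\rho\le1/(2\lambda)$, and the iterates stay in $B$. By Theorem~\ref{T:ls}, \eqref{qg} holds on $B$ with $\mu=\lambda^2/(3\alpha^2\Lambda)$. Apply \eqref{rate} with $\frac{a\mu}{2b^2}=\frac\mu{16L}$ and $\Delta_0\le\frac12$.
\end{proof}

For ISTA, $\alpha$ is the larger of $1$ and the largest column norm, and $w(\mathcal B)\le\sqrt{2\log2n}$. For the nuclear norm on $\R^{p\times q}$, $w(\mathcal B)\le\sqrt p+\sqrt q$. Nothing is assumed about $\bar A$, or about the sparsity or rank of the solution.

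\section{Optimality and limitations}\label{s:sharp}

The leading term in Theorem~\ref{T:fun} is exact, including its numerical constant.

\begin{proposition}[Exact first-order tail]\label{P:sharp}
Let $f$ be the indicator function of a polytope $P\subset K$, and let $\bar v=0$. As $\mu\to0$, the probability that \eqref{growth} fails equals
$$\frac{\mu\,w(P)}\sigma+o(\mu).$$
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_N$ be the vertices of $P$. By convexity of the squared norm, \eqref{growth} holds if and only if some $i$ satisfies $\ip v{x_i-x_j}\ge\frac\mu2\|x_i-x_j\|^2$ for all $j$. This condition means that $v\in Y_i+\mu x_i$, where
$$Y_i=\Big\{y:\ \ip y{x_i}+\tfrac\mu2\|x_i\|^2=\max_j\big(\ip y{x_j}+\tfrac\mu2\|x_j\|^2\big)\Big\}.$$
The sets $Y_i$ partition $\R^n$ up to a null set. The sets $Y_i+\mu x_i$ are disjoint, because \eqref{growth} forces a unique minimizer. Translating each of them back, we find that \eqref{growth} has probability
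$$\E\exp\Big(-\max_j\Big[\frac\mu\sigma\ip\xi{x_j}+\frac{\mu^2}{2\sigma^2}\|x_j\|^2\Big]\Big).$$
By dominated convergence, the right derivative of this expression at $\mu=0$ is $-w(P)/\sigma$.
\end{proof}

Every compact convex set $K$ contains polytopes whose widths approach $w(K)$. So $w(K)$ cannot be replaced by a smaller number in Theorem~\ref{T:fun}.

The same examples apply to Theorem~\ref{T:op}, with $T=N_P$. If $\|x-x^*\|\le\Theta\|u-v\|$ on the graph of $T$, integration along segments gives \eqref{lower} for $V=-h_P$ with $\Lambda=\Theta$. Then \eqref{growth} holds with $\mu=1/\Theta$. Thus only the constant $C$ can be improved in Theorem~\ref{T:op}.

\begin{remark}[The iteration count]
Theorem~\ref{T:desc} is also tight, up to the logarithm. Take the indicator of $K=[-1,1]^n$ with $n\ge4$, and let $\bar v=0$ and $x_0=0$. With step $1/L$, the $i$th coordinate moves by at most $|v_i|/L$ per iteration. With probability at least $\delta$ one has $\min_i|v_i|\le4\sigma\delta/n$. On this event, $\|x_k-x^*\|\ge\frac12$ for all $k\le Ln/(8\sigma\delta)$, while $w(K)\le n$.
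\end{remark}

\begin{remark}[What is not claimed]
Our estimates concern the perturbed instance. They do not improve worst-case bounds, and the preceding example shows that a polynomial dependence on $1/\sigma$ is unavoidable for the forward-backward method. Corollary~\ref{C:conic} depends on the size of the solution and says nothing about infeasible instances. We do not claim that the polynomials in Section~\ref{s:app} have the smallest possible degree.
\end{remark}

\section{Conclusions}

The complexity theory of \cite{BNPS} requires an error bound with known constants for each problem. After a small Gaussian perturbation, one bound serves all functions and another serves all maximal monotone operators. Their constants depend only on the noise level, the confidence level and the Gaussian width of the region explored. Linear convergence at a polynomial rate is therefore the typical behavior of the standard first-order methods.

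Two questions remain open. One is the optimal smoothed oracle complexity among all first-order methods. The other is whether structured noise, such as perturbing only the nonzero entries of a sparse design matrix, is enough for Theorem~\ref{T:ls}.

\end{document}
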